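\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\oo}{\omega_1}
\newcommand{\rest}{{\restriction}}
\newcommand{\conc}{{}^\frown}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\scal}{\mathcal S}
\newcommand{\ucal}{\mathcal U}
\newcommand{\wcal}{\mathcal W}

\title{Must a $\gamma$-space with a point-countable base be quasi-metrizable?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show in ZFC that the answer is negative, even for paracompact spaces.
Section \ref{sc:michael} deals with neighbourhood assignments on the finite
powers of Michael's space. In section \ref{sc:frames} we attach copies of
these powers to a set of sequences and give conditions under which the result
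is a $\gamma$-space that has a point-countable base but admits no
quasi-metric. In section \ref{sc:examples} we obtain two 0-dimensional
paracompact spaces of this kind, both of size $2^\omega$. One is
quasi-developable and the other is hereditarily screenable. No
counterexample can have both of these properties.
\end{abstract}

\maketitle

\section{Introduction}

A {\em quasi-metric} satisfies all axioms of a metric except symmetry, and its
topology is generated by the balls
$K(x,\varepsilon)=\{y:d(x,y)<\varepsilon\}$. A {\em neighbourhood assignment}
on a space $X$ is a function $U$ such that $U(x)$ is an open set containing
$x$, for every $x\in X$. Put $U(A)=\bigcup\{U(x):x\in A\}$, $U^1=U$ and
$U^{k+1}(x)=U(U^k(x))$. A decreasing sequence $\langle V_n:n\in\omega\rangle$
of neighbourhood assignments is a {\em $\gamma$-sequence} if
$\{V_n^2(x):n\in\omega\}$ is a local base at each point $x$. A $T_1$ space
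which has such a sequence is a {\em $\gamma$-space}.

The balls of radius $2^{-n}$ show that quasi-metrizable spaces are
$\gamma$-spaces. The question whether the converse holds goes back to Ribeiro
in 1943; for its history see \cite{P}. Junnila \cite{J} proved the converse
for developable spaces and Kofner \cite{K} for suborderable ones. Fox
\cite{F2} found a Hausdorff counterexample, and Fox and Kofner \cite{FK} a
completely regular, quasi-developable one. A paracompact counterexample has
also been credited to Fox.

Conditions on the order of a base give another route to quasi-metrizability.
A $T_1$ space with a $\sigma$-point-finite base, or merely with a
$\sigma$-interior-preserving base, is quasi-metrizable, see \cite{FL}.
Gruenhage \cite{G} showed that a point-countable base is not enough, but his
example is not a $\gamma$-space. Thus being a $\gamma$-space and having a
point-countable base are both consequences of having a $\sigma$-point-finite
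base, and neither implies quasi-metrizability. Do they imply it together? To
our knowledge this has not been decided. We prove that they do not.

\begin{theorem}\label{tm:main}
There are 0-dimensional paracompact $\gamma$-spaces $X_1$ and $X_2$ of size
$2^\omega$ which have point-countable bases and are not quasi-metrizable.
Moreover, $X_1$ is quasi-developable and $X_2$ is hereditarily screenable.
\end{theorem}

The two additional properties cannot be combined. Indeed, a hereditarily
screenable quasi-developable space has a $\sigma$-disjoint base, obtained by
refining the members of a quasi-development (cf.\ \cite{A}), and so it is
quasi-metrizable.

The general plan comes from \cite{F2} and \cite{FK}: one takes spaces
carrying neighbourhood assignments of which higher and higher powers fail to
be normal, and one joins these spaces together. In section \ref{sc:michael} we
use the powers of Michael's space for this purpose. Their behaviour belongs to
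the work of Fox and Kofner on pretransitivity (cf.\ \cite{F1}) and we do not
claim it as new. We prove what we need in full, because it is essential for us
that the failure of normality is always witnessed in one fixed {\em countable}
set.

The new step is the way of joining the spaces, described in section
\ref{sc:frames}. We use many copies of each power, and attach each copy to only
countably many further points, all of which are close to each other in an
auxiliary metric. The first restriction yields a point-countable base and the
second yields regularity. In section \ref{sc:examples} we choose the set of
further points in two ways and get $X_1$ and $X_2$.

Both examples contain the square of Michael's space, so they are neither
hereditarily normal nor Lindel\"of. We could not settle the following.

\begin{problem}
Is a $\gamma$-space with a point-countable base quasi-metrizable if it is
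hereditarily paracompact? What if it is regular and Lindel\"of?
\end{problem}

\begin{problem}
Does every regular quasi-metrizable space with a point-countable base have a
$\sigma$-interior-preserving base?
\end{problem}

For undefined notions see \cite{E} and \cite{FL}. We shall use Michael's
theorem that a regular space is paracompact if each of its open covers has a
$\sigma$-locally finite open refinement \cite[5.1.11]{E}.

\section{Neighbourhood assignments on the powers of Michael's space}
\label{sc:michael}

Let $Q$ be the set of eventually zero sequences in $2^\omega$. For $q\in Q$ let
$|q|$ be the least $n$ such that $q(m)=0$ for all $m\ge n$. Observe that
\begin{equation}\tag{$*$}
\text{if $q,q'\in Q$ and $q'\rest|q|=q\rest|q|$, then $|q'|\ge|q|$.}
\end{equation}
{\em Michael's space} $M$ is obtained from the Cantor set $2^\omega$ by
isolating the points outside $Q$. It is 0-dimensional and $T_1$. The next lemma
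is well known, cf.\ \cite{M}.

\begin{lemma}\label{lm:power}
For each $k\in\omega$ the space $M^k$ is paracompact and has a
$\sigma$-disjoint base.
\end{lemma}

\begin{proof}
The clopen subsets of the Cantor set and the singletons of the isolated points
form a $\sigma$-disjoint base of $M$. Products of its members form a
$\sigma$-disjoint base of $M^k$.

We prove paracompactness by induction on $k$, the case $k=0$ being trivial. Let
$\ucal$ be an open cover of $M^k$. For $l<k$ and $q\in Q$ the set
$F=\{y\in M^k:y_l=q\}$ is a copy of $M^{k-1}$, and there is a retraction
$\pi:M^k\to F$. Take a locally finite open cover $\wcal$ of $F$ such that each
$W\in\wcal$ lies in some $U_W\in\ucal$. Then
$\{\pi^{-1}(W)\cap U_W:W\in\wcal\}$ is a locally finite open family in $M^k$
covering $F$. The points which are covered by none of these countably many
families are isolated and form a closed set. Adding their singletons, we get a
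$\sigma$-locally finite open refinement of $\ucal$.
\end{proof}

Let $k\ge1$. For $y\in M^k$ and $n\in\omega$ let $O_n(y)$ be the set of those
$z\in M^k$ which satisfy
$$
z_l=y_l\ \text{ if } y_l\notin Q,\qquad
z_l\rest n=y_l\rest n\ \text{ if } y_l\in Q .
$$
These sets are clopen and form a local base at $y$. Put
$$
|y|=\max(\{0\}\cup\{|y_l|:y_l\in Q\})\quad\text{and}\quad
W_n(y)=O_{\max(n,|y|)}(y).
$$
Since $z\in O_n(y)$ implies $O_n(z)\subset O_n(y)$, we have
$W_n^2(y)\subset O_n(y)$. So $\langle W_n:n\in\omega\rangle$ is a
$\gamma$-sequence on $M^k$.

\begin{definition}
Let
$$
T_k=\{t\in Q^k:|t_0|>|t_1|>\dots>|t_{k-1}|\}.
$$
If $t\in T_k$, $y\in M^k$ and $0<l<k$, we say that $y$ is {\em far from $t$ at
$l$} if
$$
y_l\rest|t_{l-1}|\ne t_l\rest|t_{l-1}|.
$$
For $r\in\omega$ let $A_r(t)$ be the set of those $y\in M^k$ for which
\begin{enumerate}
\item[(i)] $y_l\rest|t_l|=t_l\rest|t_l|$ for all $l<k$,
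\item[(ii)] $y$ is far from $t$ at no more than $r$ indices.
\end{enumerate}
\end{definition}

The set $T_k$ is countable, and $t\in A_0(t)\subset A_1(t)\subset\cdots$.
Membership in $A_r(t)$ depends only on the first $|t_0|$ digits of the
coordinates, so $A_r(t)$ is clopen.

The following two lemmas say that a $W_0$-step raises the index $r$ by at most
one, while $k$ steps of any neighbourhood assignment, however small, can raise
it from $0$ to $k-1$ or leave all the sets $A_r(t)$.

\begin{lemma}\label{lm:step}
$W_0(A_r(t))\subset A_{r+1}(t)$ for all $t\in T_k$ and $r\in\omega$.
\end{lemma}

\begin{proof}
Let $y\in A_r(t)$ and $z\in W_0(y)$. If no coordinate of $y$ is in $Q$, then
$z=y$. Otherwise let $l$ be the least index with $y_l\in Q$. By (i) and $(*)$
we have $|y|\ge|y_l|\ge|t_l|$. Hence
$$
z_j=y_j\ \text{ for } j<l,\qquad z_j\rest|t_l|=y_j\rest|t_l|\ \text{ for } j\ge l .
$$
As $|t_j|\le|t_l|$ for $j\ge l$, the point $z$ satisfies (i). As
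$|t_{j-1}|\le|t_l|$ for $j>l$, the point $z$ is far from $t$ at an index
$j\ne l$ only if $y$ is. Thus $z\in A_{r+1}(t)$.
\end{proof}

\begin{lemma}\label{lm:chain}
If $i\in\omega$ and $N$ is a neighbourhood assignment on $M^{i+2}$, then there
is $t\in T_{i+2}$ with $N^{i+2}(t)\not\subset A_i(t)$.
\end{lemma}

\begin{proof}
We prove the following statement by induction on $k\ge1$. The lemma follows
from the case $k=i+2$.
\begin{itemize}
\item[$(+)_k$] For every neighbourhood assignment $N$ on $M^k$ there are
$t\in T_k$ and $z\in N^k(t)$ such that $z_0\ne t_0$ and $z$ is far from $t$ at
each $l$ with $0<l<k$.
\end{itemize}
Since the points of $Q$ are not isolated, $(+)_1$ holds.

Assume $(+)_k$, and let $N$ be a neighbourhood assignment on $M^{k+1}$. For
$p\in2^\omega\setminus Q$ the formula
$$
N_p(y)=\{z\in M^k:\langle p\rangle\conc z\in N(\langle p\rangle\conc y)\}
$$
defines a neighbourhood assignment on $M^k$. Let $t^p$ and $z^p$ witness $(+)_k$
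for $N_p$, and choose $m_p>|t^p_0|$ with $z^p_0\rest m_p\ne t^p_0\rest m_p$.
There are only countably many possible pairs $\langle t^p,m_p\rangle$. So, by
the Baire category theorem, there are $u\in T_k$ and $m\in\omega$ such that the
closure in the Cantor set of
$$
D=\{p\in 2^\omega\setminus Q:t^p=u\text{ and }m_p=m\}
$$
has non-empty interior. Pick $q\in Q$ in this interior with $|q|\ge m$, and put
$t=\langle q\rangle\conc u$. Then $t\in T_{k+1}$, because $m>|u_0|$.

The point $q$ has its usual neighbourhoods in $M$, hence there is $p\in D$ with
$\langle p\rangle\conc u\in N(t)$. Let $z=\langle p\rangle\conc z^p$. Then
$$
z\in N^k(\langle p\rangle\conc u)\subset N^{k+1}(t)
$$
and $z_0=p\ne q=t_0$. Since $|q|\ge m$, the point $z$ is far from $t$ at $1$. By
the choice of $z^p$ it is also far from $t$ at $2,\dots,k$.
\end{proof}

\section{Conditions excluding a quasi-metric}
\label{sc:frames}

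In this section $Z$ is a set of functions from $\omega$ to $\oo$. For a sequence
$\sigma$ of length $n$ we call $[\sigma]=\{x\in Z:x\rest n=\sigma\}$ an {\em
$n$-cylinder}.

\begin{definition}
A {\em frame} on $Z$ is a system $\langle B_n(x):x\in Z,\ n\in\omega\rangle$ of
subsets of $Z$ such that
\begin{enumerate}
\item[(F1)] $x\in B_{n+1}(x)\subset B_n(x)\subset[x\rest n]$,
\item[(F2)] if $y\in B_n(x)$, then $B_n(y)\subset B_n(x)$,
\item[(F3)] if $y\in Z\setminus B_n(x)$, then $[y\rest m]\cap B_n(x)=\emptyset$
for some $m$,
\item[(F4)] each point of $Z$ belongs to only countably many distinct sets of
the form $B_n(x)$.
\end{enumerate}
\end{definition}

We associate a space with every frame. For $i\in\omega$ let $\scal_i$ be the set
of all injections $s:T_{i+2}\to Z$ whose range lies in a single $i$-cylinder.
The sets $\scal_i$ are pairwise disjoint; let $\scal$ be their union. For
$s\in\scal_i$ put $Y_s=\{s\}\times M^{i+2}$, and let
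$$
X=Z\cup\bigcup\{Y_s:s\in\scal\}.
$$
For $B\subset Z$, $n\in\omega$ and $s\in\scal_i$ define a clopen subset of
$M^{i+2}$ by
$$
H_n(B,s)=
\begin{cases}
\emptyset&\text{if $i<n$ or $s^{-1}(B)=\emptyset$,}\\
A_{i-n}(t)&\text{if $i\ge n$ and $s^{-1}(B)=\{t\}$,}\\
M^{i+2}&\text{if $i\ge n$ and $|s^{-1}(B)|\ge2$,}
\end{cases}
$$
and put
$$
B^{(n)}=B\cup\bigcup\bigl\{\{s\}\times H_n(B,s):s\in\scal\bigr\}.
$$
It is immediate that
\begin{equation}\label{eq:mono}
\text{if $B\subset C$ and $m\ge n$, then $B^{(m)}\subset C^{(n)}$.}
\end{equation}
Let $\sigma$ have length $m$ and let $s\in\scal_i$. If $[\sigma]^{(m)}$ meets
$Y_s$, then $i\ge m$ and $\ran s$ meets $[\sigma]$. Since $\ran s$ lies in an
$i$-cylinder, we see that
\begin{equation}\label{eq:inside}
\text{if $[\sigma]^{(m)}\cap Y_s\ne\emptyset$, then $\ran s\subset[\sigma]$.}
\end{equation}
Consequently, for every $n$,
\begin{equation}\label{eq:disj}
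\text{if $B\cap[\sigma]=\emptyset$, then $B^{(n)}\cap[\sigma]^{(m)}=\emptyset$.}
\end{equation}

Now let
$$
V_n(x)=B_n(x)^{(n)}\ \text{ for } x\in Z,\qquad
V_n(\langle s,y\rangle)=\{s\}\times W_n(y)\ \text{ for }\langle s,y\rangle\in Y_s .
$$
These sets decrease with $n$. Declare $G\subset X$ open if for each $a\in G$
there is $n$ with $V_n(a)\subset G$. We call $X$ with this topology {\em the
space of the frame}. Each $Y_s$ is an open subspace of $X$, homeomorphic to the
corresponding power of $M$.

\begin{lemma}\label{lm:space}
Let $X$ be the space of a frame.
\begin{enumerate}
\item[(a)] $X$ is a 0-dimensional $\gamma$-space.
\item[(b)] $X\setminus Z$ has a $\sigma$-disjoint base, and $X$ has a
point-countable base.
\item[(c)] For each $i$ the family $\{Y_s:s\in\scal_i\}$ is discrete in $X$.
\item[(d)] If $E\subset Z$ meets each $m$-cylinder in at most one point, then
the family $\{V_m(x):x\in E\}$ is discrete in $X$.
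\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in Z$ and $s\in\scal_i$, then $V_{i+1}(x)\cap Y_s=\emptyset$. This proves
(c). It also shows that each $Y_s$ is clopen, and hence so is $V_n(a)$ for
$a\in X\setminus Z$.

(a) Let $x\in Z$. The trace of $V_n(x)$ on each $Y_s$ is clopen. By (F2) and
\eqref{eq:mono},
\begin{equation}\label{eq:trans}
V_n(y)\subset V_n(x)\quad\text{for all } y\in B_n(x),
\end{equation}
so $V_n(x)$ is open. If $y\in Z\setminus B_n(x)$, take $m$ as in (F3). Then
$V_m(y)\subset[y\rest m]^{(m)}$, and this set misses $V_n(x)$ by
\eqref{eq:disj}. So $V_n(x)$ is closed as well. Since
$\bigcap_nV_n(a)=\{a\}$ for every $a\in X$, the space is $T_1$ and
0-dimensional.

The sets $V_n^2(a)$ form a local base at each $a\in X\setminus Z$, because the
$W_n$ form a $\gamma$-sequence. For $x\in Z$ we check that
$$
V_{n+1}^2(x)\subset V_n(x).
$$
Let $a\in V_{n+1}(x)$. If $a\in Z$, then $V_{n+1}(a)\subset V_{n+1}(x)$ by
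\eqref{eq:trans}. Suppose that $a=\langle s,y\rangle$ with $s\in\scal_i$. Then
$i\ge n+1$. If $|s^{-1}(B_{n+1}(x))|\ge2$, then
$V_{n+1}(a)\subset Y_s\subset V_n(x)$. If $s^{-1}(B_{n+1}(x))=\{t\}$, then
$y\in A_{i-n-1}(t)$, and lemma \ref{lm:step} gives
$$
W_{n+1}(y)\subset W_0(y)\subset A_{i-n}(t)\subset H_n(B_n(x),s).
$$
So $V_{n+1}(a)\subset V_n(x)$ in all cases.

(b) The open set $X\setminus Z$ is the topological sum of the spaces $Y_s$, so
it has a $\sigma$-disjoint base by lemma \ref{lm:power}. To get a base of $X$ we
add the sets $B^{(n)}$, where $n\in\omega$ and $B=B_n(x)$ for some $x\in Z$. A
point of $Z$ is in $B^{(n)}$ only if it is in $B$. A point of $Y_s$ is in
$B^{(n)}$ only if $B$ meets the countable set $\ran s$. In either case (F4)
leaves only countably many possibilities for the pair $\langle B,n\rangle$.

(d) We have $V_m(x)\subset[x\rest m]^{(m)}$. By \eqref{eq:inside} each $Y_s$
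meets at most one member of the family. By \eqref{eq:disj} the same is true of
$V_m(y)$ for each $y\in Z$.
\end{proof}

\begin{definition}
A set $D\subset Z$ is {\em free} if $B_0(x)\cap D=\{x\}$ for each $x\in D$. A
set $S\subset Z$ is {\em large} if for every $i\in\omega$ it has an infinite
free subset which lies in a single $i$-cylinder. The frame is {\em rich} if
every countable cover of $Z$ by arbitrary subsets has a large member.
\end{definition}

\begin{theorem}\label{tm:nonqm}
The space of a rich frame is not quasi-metrizable.
\end{theorem}

\begin{proof}
Suppose that a quasi-metric $d$ generates the topology of $X$. For $i\in\omega$
and $j\ge1$ let
$$
S_{i,j}=\{x\in Z:V_i(x)\subset K(x,1/j)\text{ and }K(x,2/j)\subset V_0(x)\}.
$$
These sets cover $Z$, so we can fix $i$ and $j$ such that $S_{i,j}$ is large.
Take an infinite free set $D\subset S_{i,j}$ lying in an $i$-cylinder, and an
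injection $s:T_{i+2}\to D$. Then $s\in\scal_i$.

Define a neighbourhood assignment $N$ on $M^{i+2}$ by
$$
N(y)=\Bigl\{z\in M^{i+2}:
d(\langle s,y\rangle,\langle s,z\rangle)<\frac1{j(i+2)}\Bigr\}.
$$
By lemma \ref{lm:chain} there are $t\in T_{i+2}$ and
$z\in N^{i+2}(t)\setminus A_i(t)$. The triangle inequality gives
$d(\langle s,t\rangle,\langle s,z\rangle)<1/j$.

Let $x=s(t)$. Since $D$ is free, $s^{-1}(B_n(x))=\{t\}$ for all $n$. Therefore
$$
V_i(x)\cap Y_s=\{s\}\times A_0(t)\quad\text{and}\quad
V_0(x)\cap Y_s=\{s\}\times A_i(t).
$$
We have $t\in A_0(t)$ and $x\in S_{i,j}$, so the first equality yields
$d(x,\langle s,t\rangle)<1/j$. Hence $d(x,\langle s,z\rangle)<2/j$, and so
$\langle s,z\rangle\in V_0(x)$. By the second equality $z\in A_i(t)$, a
contradiction.
\end{proof}

The covering properties of $X$ can also be read off from the frame.

\begin{definition}
The frame is {\em economical} on a set $G\subset Z$ if for every function
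$h:G\to\omega$ there is $E\subset G$ such that
$$
G\subset\bigcup\{B_{h(x)}(x):x\in E\}
$$
and the map $x\mapsto x\rest h(x)$ is countable-to-one on $E$.
\end{definition}

\begin{theorem}\label{tm:cover}
Let $X$ be the space of a frame on $Z$.
\begin{enumerate}
\item[(a)] If the frame is economical on $Z$, then $X$ is paracompact.
\item[(b)] If the frame is economical on every subset of $Z$, then $X$ is
hereditarily screenable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\ucal$ be a family of open subsets of $X$, and assume that the frame is
economical on $G=Z\cap\bigcup\ucal$. For $x\in G$ choose $h(x)$ such that
$V_{h(x)}(x)$ lies in a member of $\ucal$, and take $E$ as in the definition.
We can split $E$ into countably many pieces on each of which $h$ has a constant
value $m$ and $x\mapsto x\rest m$ is injective. By lemma \ref{lm:space}(d) the
open family
$$
\wcal=\{V_{h(x)}(x):x\in E\}
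$$
is $\sigma$-discrete. It covers $G$, and each of its members lies in a member of
$\ucal$.

(a) Let $\ucal$ cover $X$. By lemma \ref{lm:power} the trace of $\ucal$ on $Y_s$
has a locally finite open refinement $\wcal_s$. By lemma \ref{lm:space}(c) the
family $\bigcup\{\wcal_s:s\in\scal_i\}$ is locally finite in $X$ for each $i$.
Together with $\wcal$ these families form a $\sigma$-locally finite open
refinement of $\ucal$. Since $X$ is regular, it is paracompact.

(b) Let $\ucal$ be arbitrary. Fix a $\sigma$-disjoint base of $X\setminus Z$,
and add to $\wcal$ those of its members which lie in a member of $\ucal$. We
obtain a $\sigma$-disjoint open family which refines $\ucal$ and has the same
union. It follows that every subspace of $X$ is screenable.
\end{proof}

\section{Examples of $\gamma$-spaces with a point-countable base and no
quasi-metric}
\label{sc:examples}

By lemma \ref{lm:space} and theorems \ref{tm:nonqm} and \ref{tm:cover}(a), the
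space of a rich frame which is economical on $Z$ is a 0-dimensional paracompact
$\gamma$-space that has a point-countable base and is not quasi-metrizable. Its
size is $2^\omega$ if $|Z|\le2^\omega$. So theorem \ref{tm:main} is a
consequence of the next two results.

\begin{theorem}\label{tm:bernstein}
There is a rich frame on $Z=2^\omega$ which is economical on $Z$ and whose space
$X_1$ is quasi-developable.
\end{theorem}

\begin{proof}
Let $R$ be a Bernstein subset of the Cantor set. Thus $R$ is uncountable and
contains no uncountable closed set. Put
$$
B_n(x)=
\begin{cases}
\{x\}&\text{if $x\in R$,}\\
[x\rest n]&\text{if $x\notin R$.}
\end{cases}
$$
Conditions (F1)--(F3) are clear, and (F4) holds because there are only countably
many cylinders.

Every subset of $R$ is free. A countable cover of $Z$ has a member $S$ with
$S\cap R$ uncountable, and for each $i$ one of the finitely many $i$-cylinders
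contains infinitely many points of $S\cap R$. So the frame is rich.

Let $h:Z\to\omega$. There is a countable set $E_0\subset Z\setminus R$ such that
the cylinders $B_{h(x)}(x)$ with $x\in E_0$ cover $Z\setminus R$. The set $E_1$
of points which they do not cover is closed in the Cantor set and is contained
in $R$, hence it is countable. So $E=E_0\cup E_1$ shows that the frame is
economical on $Z$.

Finally, consider the following countably many open families in $X_1$:
\begin{enumerate}
\item[(i)] the disjoint families making up a $\sigma$-disjoint base of
$X_1\setminus Z$,
\item[(ii)] the one-element families $\{[\sigma]^{(n)}\}$, where $n\in\omega$
and $\sigma=x\rest n$ for some $x\in Z\setminus R$,
\item[(iii)] the families $\{V_n(x):x\in R\}$, where $n\in\omega$.
\end{enumerate}
The non-empty stars of a point of $X_1\setminus Z$ with respect to the families
in (i) form a local base at that point. The families in (ii) do the same for the
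points of $Z\setminus R$. The star of $x\in R$ with respect to the $n$th family
in (iii) is $V_n(x)$. Hence these families form a quasi-development.
\end{proof}

Let us note that the closed subspace $Z$ of $X_1$ has a $\sigma$-disjoint base,
and so do the clopen subspaces $\bigcup\{Y_s:s\in\scal_i\}$. Thus $X_1$ is the
union of countably many closed subspaces with $\sigma$-disjoint bases.

For the second example we take A.~H.~Stone's metric space of ladders on $\oo$
and refine it by the pointwise order. The idea of refining a space of ladders in
this manner is due to Todor\v cevi\'c, cf.\ \cite{T}. The facts that we need are
proved below.

\begin{theorem}\label{tm:ladder}
There is a set $Z$ of size $\oo$ carrying a rich frame which is economical on
every subset of $Z$. Hence the space $X_2$ of this frame is hereditarily
screenable.
\end{theorem}

\begin{proof}
For each limit ordinal $\alpha$ with $0<\alpha<\oo$ choose a strictly increasing
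sequence $x_\alpha:\omega\to\alpha$ with supremum $\alpha$, and let $Z$ be the
set of these sequences. Call $S\subset Z$ {\em stationary} if
$\{\alpha:x_\alpha\in S\}$ is stationary in $\oo$. By $i$ applications of the
pressing down lemma, every stationary set has a stationary subset which lies in
a single $i$-cylinder.

Write $x\le y$ if $x(m)\le y(m)$ for all $m$. Note that
\begin{equation}\tag{\dag}
x_\alpha\le x_\beta\quad\text{implies}\quad\alpha\le\beta .
\end{equation}
Put
$$
B_n(x)=\{y\in[x\rest n]:x\le y\}.
$$
Conditions (F1) and (F2) are clear. If $y\notin B_n(x)$, then a single value of
$y$ witnesses this, so (F3) holds. Condition (F4) follows from (\dag). A set is
free exactly when its elements are pairwise incomparable.

\begin{claim}\label{cl:countable}
Every free set is countable.
\end{claim}

\begin{proof}[Proof of the claim]
Let $S\subset Z$ be uncountable. The values of the members of $S$ are unbounded
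in $\oo$, so there is a least $m$ for which $\{x\rest(m+1):x\in S\}$ is
uncountable. Then there is $\sigma$ of length $m$ such that
$\{x(m):x\in S\cap[\sigma]\}$ is uncountable. Pick $x_\alpha\in S\cap[\sigma]$,
and then $y\in S\cap[\sigma]$ with $y(m)\ge\alpha$. We have $x_\alpha\le y$ and
$x_\alpha\ne y$, so $S$ is not free.
\end{proof}

\begin{claim}\label{cl:infinite}
Every stationary set has an infinite free subset.
\end{claim}

\begin{proof}[Proof of the claim]
It is enough to find, in any stationary set $S$, a point $x$ and a stationary
set $S'\subset S$ whose members are all incomparable with $x$, since this step
can then be repeated $\omega$ times.

Let $S_0$ be the set of those $x\in S$ for which there is $n$ such that
$S\cap[x\rest n]$ is not stationary. If $S_0$ were stationary, then on a
stationary subset of $S_0$ both the witness $n$ and the sequence $x\rest n$
would be constant, contrary to the choice of $n$. So we can pick distinct
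$x,x'\in S\setminus S_0$. Interchanging them if necessary, we may assume that
$x'(m)<x(m)$ for some $m$. Let $x=x_\alpha$ and put
$$
S'=\{x_\beta\in S\cap[x'\rest(m+1)]:\beta>\alpha\}.
$$
This set is stationary because $x'\notin S_0$. If $y\in S'$, then $x\not\le y$
since $y(m)<x(m)$, and $y\not\le x$ by (\dag).
\end{proof}

By claim \ref{cl:infinite} and the remark on cylinders at the beginning of the
proof, every stationary set is large. A countable cover of $Z$ has a stationary
member, so the frame is rich.

Now let $G\subset Z$ and $h:G\to\omega$. For a finite sequence $\sigma$ put
$$
G_\sigma=\{x\in G:x\rest h(x)=\sigma\},
$$
and let $E_\sigma$ be the set of minimal elements of $G_\sigma$. Each $E_\sigma$
is free, hence countable by claim \ref{cl:countable}. By (\dag) the order is
well-founded, so for every $y\in G_\sigma$ there is $x\in E_\sigma$ with
$x\le y$. Then $y\in B_{h(x)}(x)$. Thus $E=\bigcup_\sigma E_\sigma$ shows that
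the frame is economical on $G$. The last assertion of the theorem now follows
from theorem \ref{tm:cover}(b).
\end{proof}

\end{document}
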